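\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bw}{\mathbf w}
\newcommand{\Bun}{\operatorname{Bun}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The topology of subvarieties of Kac--Moody flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\cF=G/P_I$ be a flag variety of a complex Kac--Moody group $G$, where $I$ is a proper subset of the set $S$ of simple reflections. We assume that no indecomposable component of the Cartan matrix has finite type; the matrix need not be symmetrizable. The space $\cF$ is an increasing union of projective varieties. The orbits of the opposite unipotent group $U^-$ on $\cF$ have finite codimension, and their closures are the Birkhoff varieties. Gutzwiller and Mitchell (\cite{gm}, Theorem 1.1) proved that in untwisted affine type, every finite union of Birkhoff varieties is a deformation retract of $\cF$.

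We extend their theorem to all $G$ as above and to a much larger class of subvarieties, and we strengthen the homotopy equivalence to a homeomorphism. Two kinds of subvariety generate the class. A {\it hypersurface} is the zero set in $\cF$ of an arbitrary linear form on an integrable highest weight module of dimension $>1$. In particular, any homogeneous equation of positive degree in the Pl\"ucker coordinates defines one. The second kind consists of the closed sets invariant under a {\it congruence subgroup} of $U^-$. Precise definitions are in \S 2. Write $\R^\infty$ for the direct limit of the spaces $\R^n$.

\begin{theorem}\label{main}
Let $Y\subset\cF$ be obtained by finitely many unions and intersections from

(i) hypersurfaces, and

(ii) $G$-translates of nonempty Zariski closed sets invariant under a congruence subgroup of $U^-$.

\noindent Then:

a) $Y$ is a deformation retract of $\cF$.

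b) $Y$ is a topological manifold modelled on $\R^\infty$, and the inclusion $Y\subset\cF$ is homotopic to a homeomorphism.
\end{theorem}

No genericity or transversality is assumed. Thus the common zero set of finitely many homogeneous equations of positive degree is homeomorphic to $\cF$, however singular or reducible it may be. So is any nonempty union of Birkhoff varieties, finite or not, and so is any finite intersection of translates of Birkhoff varieties. The restriction on the Cartan matrix cannot be removed (\S 5.3).

The Birkhoff stratification of an affine Grassmannian comes from bundles on $\PP^1$. Our method applies to every curve.

\begin{theorem}\label{bun}
Let $\cF$ be the affine Grassmannian of a simply-connected simple group $H$, and let $C$ be a smooth connected projective curve. Then Theorem~\ref{main} remains true if one adds to (i) and (ii) the preimages of all nonempty closed substacks under the gluing map $\cF\to\Bun_H(C)$.
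\end{theorem}

The proofs rest on two properties of a Zariski closed set $Y$. Roughly, $Y$ is {\it movable} if keeping a given finite-dimensional piece of $Y$ inside $Y$ imposes only finitely many conditions on an element of $G$. It is {\it large} if its preimage in the building $G/B$ contains, for each $n$, a ball of radius $n$ within bounded distance of every chamber. All the sets above have both properties, so the two theorems follow from the next one.

\begin{theorem}\label{criterion}
Conclusions (a) and (b) of Theorem~\ref{main} hold for every large, movable, Zariski closed subset of $\cF$.
\end{theorem}

The link between the two properties is Lemma~\ref{key}: in a suitably long Bott--Samelson variety, every subvariety of bounded codimension contains a gallery ending in a given large set. This produces a path in $G$ that carries a Schubert variety $X$ close to $Y$ while keeping $X\cap Y$ in $Y$. It also produces the embedded cylinders needed to apply the theorems of Sakai \cite{sakai} and Heisey \cite{heisey} on $\R^\infty$-manifolds.

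For sets defined by equations, part (a) is a theorem of Lefschetz and Barth--Larsen type \cite{bl}. Moving subvarieties by a transitive group is a familiar technique in that subject (see \cite{sommese}). For $\PP^\infty$ the analogous statement follows from the classical theorems by passing to the limit. That argument is unavailable here, since even an affine Grassmannian is not an increasing union of smooth varieties \cite{fgt}. The closest result to Theorem~\ref{bun} that we know is due to Beraldo. His theorems on tempered D-modules \cite{b1,b2} imply that a closed substack of $\Bun_H(C)$ with quasi-compact complement has the same de Rham homology as $\Bun_H(C)$. We have not found part (b) in the literature even for the Birkhoff varieties of \cite{gm}. From that paper we use only a version of Whitehead's theorem.

\bigskip

\noindent{\it Organization of the paper:} Notation is fixed in \S 2. In \S 3 we define large and movable sets and prove the lemma on Bott--Samelson varieties. In \S 4 we verify the two properties for the three kinds of subvariety. Theorem~\ref{criterion} is proved in \S 5. An appendix contains two lemmas on real roots.

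\section{Preliminaries}

Topological terms refer to the complex topology, and to its direct limit on an ind-variety, unless the Zariski topology is named. Deformation retractions fix the subspace pointwise. Our reference for Kac--Moody groups and their flag varieties is \cite{kumar}, Chapters VI and VII.

\subsection{Notation}

\noindent{\it The group.} Let $A$ be the Cartan matrix of $G$, let $T\subset B$ be the standard torus and Borel subgroup, and let $W$ be the Weyl group. The simple roots are $\alpha_s\in\mathfrak t^*$, $s\in S$. A real root $\beta$ has a coroot $\beta^\vee$, a reflection $r_\beta$ and a root subgroup $U_\beta$. The group $U^-$ is generated by the $U_{-\beta}$ with $\beta$ real and positive. Fix isomorphisms $y_s:\C\to U_{-\alpha_s}$.

\bigskip

\noindent{\it Flag varieties.} Put $\cB=G/B$, with projection $\pi:\cB\to\cF$. Let $\cB_n$ and $\cF_n=\pi(\cB_n)$ be the unions of the Schubert cells of dimension at most $n$. These $B$-invariant projective varieties define the ind-variety structures. For $Y\subset\cF$ put $Y_n=Y\cap\cF_n$. Every compact subset of $\cF$ lies in some $\cF_n$.

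We identify $\lambda\in W$ with the point $\lambda B\in\cB$. Then $\cB$ is the disjoint union of the strata $S_\lambda=U^-\lambda$, and the Zariski closure of $S_\lambda$ is $Z_\lambda=\bigcup_{\mu\ge\lambda}S_\mu$.

\bigskip

\noindent{\it Representations.} For a dominant integral weight $\Lambda$, let $L=L(\Lambda)$ be the maximal integrable module of highest weight $\Lambda$, with highest weight vector $v_\Lambda$. It is irreducible if $A$ is symmetrizable. The {\it depth} of a weight $\Lambda-\sum k_s\alpha_s$ is $\sum k_s$. Grading by depth gives $L=L_{\le k}\oplus L_{>k}$. The first summand is finite-dimensional and $B$-invariant, and the second is $U^-$-invariant. For fixed $n$ and large $k$, all vectors $gv_\Lambda$ with $gB\in\cB_n$ lie in $L_{\le k}$.

\bigskip

\noindent{\it Hypersurfaces.} Suppose that $\Lambda(\alpha_s^\vee)$ vanishes for all $s\in I$, but not for all $s\in S$. Any element $f$ of the full dual $L(\Lambda)^*$ defines a Zariski closed set
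$$Y(f)=\{gP_I: f(gv_\Lambda)=0\},$$
which we call a hypersurface. A homogeneous form of degree $d>0$ on $L(\Lambda)$ also defines a hypersurface, by way of the map $L(d\Lambda)\to L(\Lambda)^{\otimes d}$.

\bigskip

\noindent{\it Congruence subgroups.} Fix an integral weight $\rho$ with $\rho(\alpha_s^\vee)=1$ for all $s$. The map $gB\mapsto\C gv_\rho$ is injective. The $k$th congruence subgroup $U^-(k)$ is the kernel of the action of $U^-$ on $L(\rho)/L(\rho)_{>k}$. It contains $U_{-\beta}$ whenever $\beta$ has height greater than $k$. For the loop group of $H$, these subgroups are cofinal with the kernels of reduction of $H(\C[z^{-1}])$ modulo powers of $z^{-1}$.

\subsection{Galleries and Bott--Samelson varieties}

Points of $\cB$ are called {\it chambers}. The fibers of $\cB\to G/P_s$ are projective lines, called {\it $s$-panels}. Joining two chambers when they share a panel makes $\cB$ a connected graph, and distances will be measured in this graph. The ball of radius $n$ about $x=gB$ is $g\cB_n$. We write $x\cF_n$ for its image $g\cF_n$ in $\cF$.

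Let $\bw=(s_1,\dots,s_m)$ be any word in $S$, reduced or not. The Bott--Samelson variety $X(\bw)$ consists of the {\it galleries} $(x_0,\dots,x_m)$ in which $x_0=B$ and $x_{i-1},x_i$ lie in a common $s_i$-panel. Repetitions $x_{i-1}=x_i$ are allowed. Forgetting the last chamber exhibits $X(\bw)$ as a $\PP^1$-bundle over $X(s_1,\dots,s_{m-1})$, so $X(\bw)$ is smooth and projective of dimension $m$. The endpoint map $e:X(\bw)\to\cB_m$ is a morphism. Put
$$\gamma_\bw(a)=y_{s_1}(a_1)\cdots y_{s_m}(a_m),\qquad a\in\C^m.$$
The partial products of this expression identify $\C^m$ with a Zariski open subset of $X(\bw)$, on which $e(a)=\gamma_\bw(a)B$.

\begin{lemma}\label{closed}
If $K\subset\cF$ is closed (resp. Zariski closed), then so is the set of $\xi\in X(\bw)$ such that $e(\xi)\cF_n$ meets $K$.
\end{lemma}

\begin{proof}
This set is the union, over the finitely many words $\mathbf u$ of length $n$, of the images of $(\pi e)^{-1}K$ under the proper maps $X(\bw\mathbf u)\to X(\bw)$.
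\end{proof}

\section{Large sets and movable sets}

\subsection{Large sets}

A set $M\subset\cB$ is {\it syndetic} if, for some $N$, every chamber is within distance $N$ of $M$. Let $M^{[n]}$ be the set of chambers whose ball of radius $n$ lies in $M$. Note that $(M^{[n]})^{[k]}=M^{[n+k]}$. We call $M$ {\it large} if $M^{[n]}$ is syndetic for every $n$. In topological dynamics such sets are called thickly syndetic, and Lemma~\ref{filter} below is standard there.

A set $Y\subset\cF$ is large if $\pi^{-1}Y$ is. In that case the set
$$Y^{[n]}:=(\pi^{-1}Y)^{[n]}=\{x\in\cB: x\cF_n\subset Y\}$$
is large for every $n$.

\begin{lemma}\label{filter}
Supersets, $G$-translates and finite intersections of large sets are large.
\end{lemma}

\begin{proof}
Only intersections need an argument. Let $M_1,M_2\subset\cB$ be large, and choose $N$ so that every chamber is within $N$ of $M_2^{[n]}$. Each point of the syndetic set $M_1^{[n+N]}$ is then within $N$ of a point of $M_2^{[n]}$, and that point also lies in $M_1^{[n]}$.
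\end{proof}

\begin{lemma}\label{key}
Let $M\subset\cB$ be large and let $r\ge0$. There is a word $\bw$ such that every irreducible closed subvariety $R\subset X(\bw)$ of codimension at most $r$ meets $e^{-1}M$.
\end{lemma}

\begin{proof}
Choose $N\ge1$ so that every chamber is within $N$ of $M^{[r]}$. Let $\mathbf b$ be a list of the elements of $S$, repeated $N$ times. Every word of length at most $N$ is a subword of $\mathbf b$. Let $\bw=(s_1,\dots,s_m)$ consist of $r+1$ copies of $\mathbf b$.

Given $R$, let $R_i$ be its image in $X(s_1,\dots,s_i)$. Each $R_i$ is closed and irreducible, and maps onto $R_{i-1}$. Call $i$ {\it free} if $R_i$ is the entire preimage of $R_{i-1}$. That preimage is irreducible, so $\dim R_i-\dim R_{i-1}$ is $1$ if $i$ is free and $0$ otherwise. Hence at most $r$ indices are not free. It follows that some copy of $\mathbf b$, say the one in positions $i+1,\dots,j$, consists of free indices.

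Take any gallery in $R_i$. By the choice of $\mathbf b$, it can be continued through positions $i+1,\dots,j$ so as to end at a chamber $x_j\in M^{[r]}$. The continued gallery lies in $R_j$, because these indices are free. Now extend it one step at a time to a gallery in $R$. At a free index, repeat the previous chamber. At any other index $l$, take any extension lying in $R_l$. After position $j$ the chamber changes at most $r$ times, so the endpoint lies in $M$.
\end{proof}

\subsection{Movable sets}

A {\it family} is a map $\gamma:\C^m\to G$, for any $m$, of the form
$$\gamma(a)=u_1(a_1)\cdots u_m(a_m),$$
where each $u_i$ is a $G$-conjugate of some $y_s$. Then $\gamma(0)=1$, and $(a,x)\mapsto\gamma(a)x$ is a morphism $\C^m\times\cF\to\cF$. Moreover $f(\gamma(a)v)$ is a polynomial in $a$ for all $v\in L(\Lambda)$ and $f\in L(\Lambda)^*$.

If $Y\subset\cF$ is Zariski closed, then
$$\Gamma_n(\gamma,Y)=\{a\in\C^m:\gamma(a)Y_n\subset Y\}$$
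is a Zariski closed set containing $0$. We call $Y$ {\it movable} if for each $n$ there is an $r$ such that, for every family $\gamma$, some irreducible component of $\Gamma_n(\gamma,Y)$ through $0$ has codimension at most $r$. It is essential that $r$ does not depend on $\gamma$.

A set is {\it admissible} if it is Zariski closed, large and movable. The space $\cF$ itself is admissible.

\begin{lemma}\label{lattice}
Finite unions, finite intersections and $G$-translates of admissible sets are admissible.
\end{lemma}

\begin{proof}
By Lemma~\ref{filter} we need only check movability. Both $\Gamma_n(\gamma,Y\cup Y')$ and $\Gamma_n(\gamma,Y\cap Y')$ contain $\Gamma_n(\gamma,Y)\cap\Gamma_n(\gamma,Y')$, and codimension at $0$ is subadditive under intersection in $\C^m$. If $g^{-1}\cF_n\subset\cF_{n'}$, then $\Gamma_n(\gamma,gY)$ contains $\Gamma_{n'}(g^{-1}\gamma g,Y)$.
\end{proof}

\section{Three kinds of admissible set}

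\subsection{Hypersurfaces}

A character $\nu$ of $T$ gives a line bundle $\cL(\nu)=G\times^B\C_{-\nu}$ on $\cB$, of degree $\nu(\alpha_s^\vee)$ on each $s$-panel. The assignment $\nu\mapsto c_1(e^*\cL(\nu))$ extends to a ring homomorphism $c:\operatorname{Sym}(\mathfrak t^*)\to H^*(X(\bw);\C)$. Let $\partial_sp=(p-sp)/\alpha_s$. Integration along the last $\PP^1$-bundle in the tower sends $c(p)$ to $c(\partial_{s_m}p)$. This yields the usual formula (\cite{demazure}; see \cite{kumar}, Chapter XI, for the Kac--Moody setting): if $p$ is homogeneous of degree $m$, then
\begin{equation}\label{integral}
\int_{X(s_1,\dots,s_m)}c(p)=\partial_{s_1}\cdots\partial_{s_m}p.
\end{equation}

\begin{proposition}\label{hyper}
Every hypersurface $Y=Y(f)$ is admissible.
\end{proposition}

\begin{proof}
Fix $n$, and choose $D=L(\Lambda)_{\le k}$ containing $gv_\Lambda$ for all $gB\in\cB_n$. Let $v_1,\dots,v_r$ be a basis for the span of the vectors $gv_\Lambda$ with $gP_I\in Y_n$; this span lies in $D$. Then $\Gamma_n(\gamma,Y)$ is defined by the $r$ equations $f(\gamma(a)v_i)=0$. So $Y$ is movable.

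Let $\nu_1,\dots,\nu_m$ be the weights of $D$, listed with multiplicity. By Lemma~\ref{divided} there is a word $\bw=(s_1,\dots,s_m)$ with $\partial_{s_1}\cdots\partial_{s_m}(\nu_1\cdots\nu_m)\ne0$. Consider the vector bundle on $X(\bw)$ whose fiber at a gallery ending in $gB$ is $(gD)^*$. It has a filtration with quotients $e^*\cL(\nu_i)$. By (\ref{integral}) its top Chern number is nonzero, so each of its sections has a zero.

Now let $h\in G$. Restricting $f\circ h$ to the subspaces $gD$ defines a section. Hence there is a chamber $gB\in\cB_m$ such that $f$ vanishes on $hgD$. Then $hgB$ lies in $Y^{[n]}$ and is within distance $m$ of $hB$. So $Y$ is large.
\end{proof}

\subsection{Sets invariant under a congruence subgroup}

\begin{lemma}\label{birkhoff}
Every Birkhoff variety $Z_\lambda\subset\cB$ is large.
\end{lemma}

\begin{proof}
We use two standard facts. An $s$-panel that meets $S_\mu$ is contained in $S_\mu\cup S_{\mu s}$ and meets both strata. Also, the maps $\mu\mapsto\max(\mu,\mu s)$ and $\mu\mapsto\min(\mu,\mu s)$ preserve the Bruhat order. Consequently, if $\eta s>\eta$, then every chamber of $Z_\eta$ is within distance $1$ of $Z_{\eta s}$, and $Z_\eta$ is a union of $s$-panels. The first statement shows, by induction on length, that every Birkhoff variety is syndetic.

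Fix $s$. By Lemma~\ref{roots}b there are infinitely many positive real roots $\beta$ with $(\lambda\alpha_s)(\beta^\vee)<0$. If such a $\beta$ has large enough height, then $\lambda^{-1}\beta>0$ and
$$r_\beta\lambda\alpha_s=\lambda\alpha_s-(\lambda\alpha_s)(\beta^\vee)\beta>0.$$
So $\lambda_s=r_\beta\lambda$ satisfies $\lambda<\lambda_s<\lambda_ss$, and $Z_{\lambda_s}$ is a union of $s$-panels contained in $Z_\lambda$. The Bruhat order is directed, so the $\lambda_s$, $s\in S$, have an upper bound $\lambda'$. Then $Z_{\lambda'}\subset Z_\lambda^{[1]}$. Iterating, we see that each $Z_\lambda^{[n]}$ contains a Birkhoff variety and is therefore syndetic.
\end{proof}

\begin{lemma}\label{contains}
A nonempty Zariski closed set $M\subset\cB$ invariant under $U^-(k)$ contains a Birkhoff variety.
\end{lemma}

\begin{proof}
For $\lambda\in W$ put $E_\lambda=\{u\in U^-:u\lambda\in M\}$. This is a union of cosets of the normal subgroup $U^-(k)$, and it is nonempty for some $\lambda$. We claim that for all $\lambda$ and $s$ there is a $\mu$ with
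\begin{equation}\label{grow}
E_\lambda\,U_{-\alpha_s}\subset E_\mu.
\end{equation}
By Lemma~\ref{roots}b there are infinitely many positive real roots $\beta$ with $\alpha_s(\beta^\vee)>0$. All but finitely many have height greater than $k$ and satisfy
$$\lambda^{-1}\beta>0,\qquad \lambda^{-1}r_\beta\alpha_s=\lambda^{-1}\alpha_s-\alpha_s(\beta^\vee)\lambda^{-1}\beta<0.$$
Choose one, and put $\mu=r_\beta\lambda$. If $u\in E_\lambda$, then $uU_{-\beta}\lambda\subset M$, since $U_{-\beta}\subset U^-(k)$. By the first inequality, the closure of $U_{-\beta}\lambda$ is a projective line through $\mu$. Hence $u\mu\in M$. By the second inequality, $U_{-\alpha_s}$ fixes $\mu$. This proves (\ref{grow}).

Regard $U^-/U^-(k)$ as a subgroup of $GL(L(\rho)/L(\rho)_{>k})$. The images of the groups $U_{-\alpha_s}$ generate a closed connected subgroup, which is a product of finitely many of these images, with repetitions (\cite{borel}, Proposition 2.2). Its Lie algebra contains the images of the negative simple root vectors, and hence of all negative root vectors. So it contains the image of every $U_{-\beta}$, and equals $U^-/U^-(k)$. Finitely many applications of (\ref{grow}) therefore give a $\mu$ with $E_\mu=U^-$. Then $M$ contains $S_\mu$ and its closure $Z_\mu$.
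\end{proof}

\begin{proposition}\label{cong}
A nonempty Zariski closed set $Y\subset\cF$ invariant under a congruence subgroup is admissible.
\end{proposition}

\begin{proof}
The two lemmas, applied to $\pi^{-1}Y$, show that $Y$ is large.

Fix $n$ and put $L=L(\rho)$. Choose $k$ so large that $Y$ is $U^-(k)$-invariant and $D=L_{\le k}$ contains $hv_\rho$ for all $hB\in\cB_n$. Suppose that $g\in G$ satisfies
\begin{equation}\label{congruent}
gv\equiv v\pmod{L_{>k}}\qquad\text{for all }v\in D.
\end{equation}
Then $gv_\rho$ has a nonzero component of depth $0$. By the Birkhoff decomposition this forces $g=ub$ with $u\in U^-$ and $b\in B$. On $D\cong L/L_{>k}$ we have $b-1=u^{-1}-1$. The left side does not raise depth and the right side raises it strictly, so both are zero. Thus $u\in U^-(k)$, while $b$ fixes $\cB_n$, and hence $\cF_n$, pointwise. It follows that $gY_n=uY_n\subset Y$.

For $g=\gamma(a)$, condition (\ref{congruent}) consists of $(\dim D)^2$ polynomial equations in $a$, all satisfied at $0$. So $Y$ is movable.
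\end{proof}

\subsection{Bundles on a curve}

In this subsection $\cF=H(\C((z)))/H(\C[[z]])$, a flag variety of untwisted affine type (\cite{kumar}, \S 13.2), and $g$ denotes the genus of $C$. Take $z$ to be a formal coordinate at a point of $C$. Gluing trivial bundles on the formal disc and on the complement of the point gives a morphism $x\mapsto E_x$ from $\cF$ to $\Bun_H(C)$ \cite{ls}. Fix a nonempty closed substack $\cY$, and put $Y=\{x:E_x\in\cY\}$.

Let $B_H=T_HN_H$ be a Borel subgroup of $H$. Below, $\alpha$ runs over the simple roots of $H$, and the $\omega_\alpha$ are the fundamental weights. For a $B_H$- or $T_H$-bundle $F$, write $F(\chi)$ for the line bundle associated to a character $\chi$, and put $d_\alpha(F)=\deg F(\alpha)$.

The proof of the next lemma uses the standard technique of smoothing combs (\cite{kollar}, II.7).

\begin{lemma}\label{unstable}
There is a $d$ such that $\cY$ contains every $H$-bundle having a $B_H$-reduction $F$ with $d_\alpha(F)\ge d$ for all $\alpha$.
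\end{lemma}

\begin{proof}
Identify a $T_H$-bundle $F$ with the point $(F(-\omega_\alpha))_\alpha$ of $\prod_\alpha\operatorname{Pic}(C)$. Let $\Theta$ be the closed set of $T_H$-bundles whose induced $H$-bundle is in $\cY$. Fix $E\in\cY$. Conjugation by a regular dominant cocharacter degenerates any $B_H$-bundle to its associated $T_H$-bundle. So $\Theta$ contains the $T_H$-bundle associated to each $B_H$-reduction of $E$.

By Drinfeld and Simpson \cite{ds}, $E$ has reductions with all $d_\alpha$ arbitrarily negative. Fix a reduction $F_0$ with all $d_\alpha(F_0)<-2g$, and let $\sigma$ be the corresponding section of $E/B_H\to C$. If $\mathcal T$ is the relative tangent bundle, then $\sigma^*\mathcal T$ is filtered by line bundles of degree greater than $2g$. Hence $H^1(C,\sigma^*\mathcal T)=0$.

Choose disjoint finite subsets $D_\alpha\subset C$, and blow up $C\times\mathbb A^1$ at the points $(q,0)$ with $q\in\bigcup D_\alpha$. The fiber $C_0$ over $0$ is $C$ with a line attached at each $q$. Map $C_0$ to $E/B_H$ by using $\sigma$ on $C$, and sending the line at $q\in D_\alpha$ isomorphically onto the $\alpha$-panel through $\sigma(q)$ in the fiber over $q$. The bundle $\mathcal T$ is globally generated on these lines, so $H^1(C_0,\mathcal T)=0$. The map therefore extends, as a map over $C$, to the part of the blow-up lying over an \'etale neighborhood of $0\in\mathbb A^1$. The other fibers give reductions $F_t$ of $E$.

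The line bundle on $E/B_H$ associated to $-\omega_\alpha$ has degree $1$ on the lines over $D_\alpha$, and degree $0$ on the other attached lines. Its pullback, twisted by the exceptional curves over $D_\alpha$, thus descends along the blow-up. This shows that $F_t(-\omega_\alpha)$ tends to $F_0(-\omega_\alpha)\otimes\mathcal O(D_\alpha)$ as $t\to0$. So the tuple of these limits lies in $\Theta$. For fixed cardinalities $|D_\alpha|\ge g$, such tuples are dense in a component of $\prod_\alpha\operatorname{Pic}(C)$.

It follows that $\Theta$ contains every $F$ for which all $\deg F(-\omega_\alpha)$ are large, in particular every $F$ for which all $d_\alpha(F)$ are sufficiently negative. Applying the longest element of the Weyl group of $H$, we may replace ``negative'' by ``positive''. Finally, if a $B_H$-bundle $F$ has all $d_\alpha(F)>2g$, then $H^1(C,F(\beta))=0$ for every positive root $\beta$ of $H$. Such an $F$ is induced from its associated $T_H$-bundle.
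\end{proof}

\begin{proposition}\label{curve}
$Y$ is admissible.
\end{proposition}

\begin{proof}
Fix $n$. The stack of $H$-bundles on the projective scheme $Y_n\times C$ is algebraic and locally of finite type (\cite{hr}, Theorem 1.2). The inclusion $Y_n\subset\cF$ defines a point of it. Choose a smooth chart, affine of finite type, with a point $o$ above this one. Suppose $o$ is cut out by $r$ equations. A family $\gamma$ defines a morphism from $\C^m$ to the stack. On an \'etale neighborhood of $0$ it lifts to the chart, with $0\mapsto o$. The fiber over $o$ has codimension at most $r$ at $0$. For $a$ in the image of this fiber we have $E_{\gamma(a)x}\cong E_x$ for all $x\in Y_n$, so $a\in\Gamma_n(\gamma,Y)$. Thus $Y$ is movable.

Next we recall, following Harder \cite{harder}, that each $E_x$ has a reduction $F$ with all $d_\alpha(F)\ge-g$. Choose $F$ to maximize the degree of the subbundle of $\operatorname{ad}E_x$ associated to $\operatorname{Lie}N_H$. Consider the reductions that induce the same bundle as $F$ for the minimal parabolic of type $\alpha$. They are the sections of a ruled surface, and on them the maximized degree differs from $d_\alpha$ by a constant. Since $-d_\alpha$ is the self-intersection number, $F$ is a section of minimal self-intersection. By Nagata \cite{nagata} this minimum is at most $g$.

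Trivializing $F$ on the formal disc gives a representative $h\in H(\C((z)))$ of $x$. Let $\eta$ be a cocharacter of $T_H$ and let $b\in N_H(\C((z)))z^{-\eta}$. Regluing $F$ by $b$ shows that the bundle represented by $hb$ has a reduction with degrees $d_\alpha(F)+\alpha(\eta)$. By the Iwasawa decomposition every point of $\cF_n$ is represented by such a $b$, and only finitely many $\eta$ occur.

Choose a cocharacter $\theta$ with $\alpha(\theta+\eta)\ge d+g$ for all $\alpha$ and all these $\eta$. It does not depend on $x$. Lemma~\ref{unstable} gives $hz^{-\theta}\cF_n\subset Y$, that is, $hz^{-\theta}B\in Y^{[n]}$. The distance from this chamber to any chamber over $x$ is bounded in terms of $\theta$ and $H$. So $Y$ is large.
\end{proof}

By Lemma~\ref{lattice} and Propositions~\ref{hyper}, \ref{cong} and \ref{curve}, all the sets in Theorems~\ref{main} and \ref{bun} are admissible. It remains to prove Theorem~\ref{criterion}.

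\section{The topological type of an admissible set}

\subsection{The deformation retraction}

The idea is visible for the hyperplane $Y=\{x_0=0\}$ in $\PP^\infty$. Rotating the $0$th basis vector into the $(n+1)$st keeps $Y\cap\PP^n$ in $Y$ and ends by carrying all of $\PP^n$ into $Y$. Hence the relative homotopy groups of $(\PP^\infty,Y)$ vanish. In general, Lemma~\ref{key} supplies a substitute for this rotation.

If $Y\subset Y'$ are Zariski closed in $\cF$, then $Y'_n$ has a triangulation in which $Y'_{n-1}$ and $Y_n$ are subcomplexes \cite{hironaka}. So $(Y',Y)$ is an ind-CW pair in the sense of \cite{gm}. By Corollary 3.3 of that paper, $Y$ is a deformation retract of $Y'$ as soon as the inclusion is a weak equivalence.

\begin{theorem}\label{retract}
An admissible set $Y$ is a deformation retract of $\cF$.
\end{theorem}

\begin{proof}
Fix $n$. We show that the inclusion $(\cF_n,Y_n)\to(\cF,Y)$ is homotopic, through maps of pairs, to a map into $Y$. By compactness the same then holds for every map $(D^k,S^{k-1})\to(\cF,Y)$, $k\ge0$. This means that $Y\subset\cF$ is a weak equivalence (\cite{hatcher}, \S 4.1).

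Let $r$ be the bound given by movability for this $n$. Apply Lemma~\ref{key} to $M=Y^{[n]}$ and $r$, obtaining a word $\bw$ of length $m$, and put $\gamma=\gamma_\bw$. Let $V\subset\C^m$ be an irreducible component of $\Gamma_n(\gamma,Y)$ through $0$, of codimension at most $r$. Its Zariski closure $R$ in $X(\bw)$ contains a gallery $\xi_0$ with $e(\xi_0)\cF_n\subset Y$.

For every $\xi\in X(\bw)$ we have $e(\xi)\cF_n\subset\cF_{m+n}$. Using a triangulation, choose an open neighborhood $O$ of $Y_{m+n}$ in $\cF_{m+n}$ that deformation retracts onto $Y_{m+n}$. By Lemma~\ref{closed}, the set of $\xi$ with $e(\xi)\cF_n\subset O$ is open, and it contains $\xi_0$. Now $V$ is a nonempty Zariski open subset of the irreducible variety $R$, so it is dense in $R$ in the complex topology. Hence $\gamma(a)\cF_n\subset O$ for some $a\in V$.

Being irreducible, $V$ contains a path $a(t)$ from $0$ to $a$. The maps $x\mapsto\gamma(a(t))x$ all send $Y_n$ into $Y$. They deform the inclusion of $\cF_n$ to a map into $O$. Following this with the deformation of $O$ onto $Y_{m+n}$ gives the required homotopy.
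\end{proof}

\begin{corollary}
If $Y\subset Y'$ are admissible, then $Y$ is a deformation retract of $Y'$. If both are invariant under a closed subgroup of $T$, the inclusion induces an isomorphism on Borel equivariant cohomology for that subgroup.
\end{corollary}

\begin{proof}
Both inclusions into $\cF$ are weak equivalences. Hence so is $Y\subset Y'$, and so is the induced map of Borel constructions.
\end{proof}

\subsection{The homeomorphism}

An {\it $\R^\infty$-manifold} is a separable paracompact space locally homeomorphic to open subsets of $\R^\infty$. We use the following results.

\begin{theorem}\label{manifolds}
a) {\rm (Sakai \cite{sakai})} Let $Y$ be the direct limit of an increasing sequence of finite-dimensional compact metrizable spaces. Suppose that for every finite-dimensional compact metrizable $K$ and closed $K'\subset K$, each embedding $K'\to Y$ extends to an embedding of a neighborhood of $K'$ in $K$. Then $Y$ is an $\R^\infty$-manifold.

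b) {\rm (Heisey \cite{heisey}; see also \cite{sakai})} A homotopy equivalence between connected $\R^\infty$-manifolds is homotopic to a homeomorphism.
\end{theorem}

To apply (a), we move $Y_n$ off itself inside $Y$.

\begin{lemma}\label{cylinder}
If $Y$ is movable, then for each $n$ there is an embedding $j:Y_n\times[0,1]\to Y$ with $j(y,0)=y$.
\end{lemma}

\begin{proof}
Since $I\ne S$, there is a weight $\Lambda$ as in the definition of a hypersurface. For large $k$, the finitely many coordinate functions of the summand $L(\Lambda)_{\le k}$ have no common zero on $\cF_n$. So $\cF-\cF_n$ is large, by Proposition~\ref{hyper} and Lemma~\ref{filter}. Hence
$$M=(\cF-\cF_n)^{[n]}=\{x\in\cB:x\cF_n\cap\cF_n=\emptyset\}$$
is large too.

Let $r$ be the bound given by movability for $n$. Apply Lemma~\ref{key} to $M$ and $r+2$, obtaining a word $\bw$ of length $m$, and put $\gamma=\gamma_\bw$. The complement of $e^{-1}M$ in $X(\bw)$ is Zariski closed by Lemma~\ref{closed}. By the choice of $\bw$, it has codimension at least $r+3$.

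Let $V$ be an irreducible component of $\Gamma_n(\gamma,Y)$ through $0$, of dimension $d\ge m-r$. Since $\cF_n$ is projective, the set
$$\Delta=\{(a,b)\in V\times V:\gamma(a)\cF_n\cap\gamma(b)\cF_n\ne\emptyset\}$$
is Zariski closed. Its fiber $\Sigma=\{b:(0,b)\in\Delta\}$ misses $e^{-1}M$, so $\dim\Sigma\le m-r-3\le d-3$. In particular $d\ge3$, as $0\in\Sigma$. Let $\Delta_0$ be the union of the irreducible components of $\Delta$ through $(0,0)$. The theorem on fiber dimension, applied to the first projection, gives $\dim\Delta_0\le2d-3$.

Let $Q$ be the space of polynomials on $\C^m$ of degree at most $2$ that vanish at $0$. Any three distinct points impose independent conditions on polynomials of degree at most $2$. So the tuples in $Q^{d-1}$ that vanish at a given nonzero point form a subspace of codimension $d-1$. Those that vanish at two given distinct nonzero points form a subspace of codimension $2d-2$. These numbers exceed $\dim\Sigma$ and $\dim\Delta_0$, respectively. Hence the zero set $V'\subset V$ of a general tuple contains no nonzero point of $\Sigma$, and contains no distinct nonzero points $a,b$ with $(a,b)\in\Delta_0$.

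As $V'$ is cut out of $V$ by $d-1$ equations vanishing at $0$, it has positive dimension at $0$. Choose an injective path $a:[0,1]\to V'$ with $a(0)=0$, so short that no pair $(a(t),a(t'))$ lies on a component of $\Delta$ missing $(0,0)$. The sets $\gamma(a(t))\cF_n$ are then pairwise disjoint. Thus $j(y,t)=\gamma(a(t))y$ is a continuous injection of a compact space into $Y$, and hence an embedding.
\end{proof}

\begin{theorem}\label{homeo}
An admissible set $Y$ is an $\R^\infty$-manifold, and the inclusion $Y\subset\cF$ is homotopic to a homeomorphism.
\end{theorem}

\begin{proof}
The space $Y$ is the direct limit of the compact polyhedra $Y_n$. We check Sakai's condition by a device that is standard in that theory. Let $K'\subset K$ be as in Theorem~\ref{manifolds}a, with $K'$ nonempty, and let $\phi:K'\to Y$ be an embedding. Its image lies in some $Y_n$. A compact polyhedron is an absolute neighborhood retract, so $\phi$ extends to a continuous map $K''\to Y_n$ on a compact neighborhood $K''$ of $K'$.

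Embed $K''$ in a cube $[0,1]^{k-1}$, and define $q:K''\to[0,1]^k$ by
$$q(x)=\min\{1,\operatorname{dist}(x,K')\}\cdot(1,x).$$
This map vanishes exactly on $K'$ and is injective elsewhere. Applying Lemma~\ref{cylinder} $k$ times gives an embedding $j:Y_n\times[0,1]^k\to Y$ with $j(y,0)=y$. Then $x\mapsto j(\phi(x),q(x))$ is an embedding of $K''$ that agrees with $\phi$ on $K'$.

So $Y$ is an $\R^\infty$-manifold, and the same argument applies to $\cF$. The space $\cF$ is connected and the inclusion is a homotopy equivalence by Theorem~\ref{retract}. Theorem~\ref{manifolds}b now finishes the proof.
\end{proof}

Theorems~\ref{retract} and \ref{homeo} together are Theorem~\ref{criterion}.

\subsection{Remarks on the hypotheses}

Suppose that $A$ is allowed a component of finite type. If that component lies in $I$, it can be deleted without changing $\cF$. Otherwise $\cF=\cF'\times\cF''$, where $\cF'$ is a classical flag variety of positive dimension. There is then a Birkhoff variety of the form $\{\mathrm{pt}\}\times\cF''$, and its second Betti number is smaller than that of $\cF$. So Theorem~\ref{main} determines exactly which Kac--Moody flag varieties deformation retract onto all their Birkhoff varieties.

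An admissible set need not contain any Birkhoff variety. For example, if $f$ is nonzero on every extremal weight vector, then $Y(f)$ contains no $T$-fixed point. Such a set is not invariant under the flow used in \cite{gm}.

Largeness alone does not suffice in Theorem~\ref{criterion}: a proper Birkhoff variety together with one point outside it is large and disconnected. We do not know whether every nonempty movable set is large.

\section{Appendix: Real roots and divided differences}

Here $\Lambda$ is a dominant integral weight with $\Lambda(\alpha_s^\vee)\ne0$ for some $s$. The hypothesis on $A$ enters the paper through the first lemma.

\begin{lemma}\label{roots}
Let $\beta$ range over the positive real roots.

a) If $\nu\in\mathfrak t^*$ is not fixed by $W$, then $\nu(\beta^\vee)\ne0$ for infinitely many $\beta$.

b) If $\alpha$ is a real root, then $\alpha(\beta^\vee)$ is positive for infinitely many $\beta$ and negative for infinitely many $\beta$.

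c) If $\nu$ is a weight of $L(\Lambda)$, then $\nu(\beta^\vee)$ is positive for infinitely many $\beta$ and negative for only finitely many.
\end{lemma}

\begin{proof}
a) The elements of $\mathfrak t^*$ that vanish on all but finitely many real coroots form a $W$-invariant subspace $E$. Suppose that $\nu\in E$ and $s\nu\ne\nu$. Then $\alpha_s$, being a multiple of $\nu-s\nu$, lies in $E$. Repeating the argument, $E$ contains all simple roots in the component of $s$. That component has infinitely many real roots $\beta$, so for one of them all these simple roots vanish on $\beta^\vee$. This contradicts $\beta(\beta^\vee)=2$.

b) Apply (a) to $\alpha$. Replacing $\beta$ by $r_\alpha\beta$ changes the sign of $\alpha(\beta^\vee)$, and $r_\alpha\beta$ is positive for all but finitely many $\beta$.

c) A weight of minimal depth in $W\nu$ is dominant, so $\nu=w\nu^+$ with $\nu^+$ dominant. If $\nu(\beta^\vee)<0$ then $w^{-1}\beta<0$, which holds for only finitely many $\beta$. By (a), it remains to show that $\nu=\Lambda-\sum k_t\alpha_t$ is not fixed by $W$. If it were, we would have $\sum_t\alpha_t(\alpha_s^\vee)k_t=\Lambda(\alpha_s^\vee)$ for all $s$. Some indecomposable component $A'$ of $A$ would then admit a vector $k\ge0$ with $A'k\ge0$ and $A'k\ne0$. By Vinberg's trichotomy (\cite{kac}, Theorem 4.3), this happens only in finite type.
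\end{proof}

\begin{lemma}\label{divided}
If $\nu_1,\dots,\nu_m$ are weights of $L(\Lambda)$, then $\partial_{s_1}\cdots\partial_{s_m}(\nu_1\cdots\nu_m)\ne0$ for some word $(s_1,\dots,s_m)$.
\end{lemma}

\begin{proof}
Let $J$ be the space of $p\in\operatorname{Sym}(\mathfrak t^*)$ such that $\partial_{s_1}\cdots\partial_{s_k}p$ has constant term zero for every word, including the empty one. For reasons of degree, it suffices to show that $\nu_1\cdots\nu_m\notin J$.

By definition $J$ is stable under each $\partial_s$. For $\nu\in\mathfrak t^*$ we have
$$\partial_s(\nu p)=\nu(\alpha_s^\vee)p+(s\nu)\partial_sp,$$
so induction on the length of the word shows that $J$ is an ideal. It is therefore stable under $s=1-\alpha_s\partial_s$, and hence under $W$. For a real root $\beta=w\alpha_s$, it follows that $J$ is stable under $\partial_\beta=\beta^{-1}(1-r_\beta)=w\partial_sw^{-1}$.

Call a polynomial {\it positive of degree $k$} if it can be written as a nonempty sum, with positive coefficients, of products of $k$ weights of $L(\Lambda)$. Let $p$ be so written, with $k\ge1$. By Lemma~\ref{roots}c there is a $\beta$ such that $\beta^\vee$ is nonnegative on all the weights that occur, and positive on at least one. The set of weights is $W$-invariant, and
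$$\partial_\beta(\mu_1\cdots\mu_k)=\sum_{i=1}^k\mu_i(\beta^\vee)\,(r_\beta\mu_1)\cdots(r_\beta\mu_{i-1})\,\mu_{i+1}\cdots\mu_k.$$
So $\partial_\beta p$ is positive of degree $k-1$. Starting from $\nu_1\cdots\nu_m$, we reach a positive constant in $m$ steps. That constant is not in $J$, so neither is $\nu_1\cdots\nu_m$.
\end{proof}

\end{document}
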